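\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\newcommand\cC{\mathcal C}
\newcommand\cB{\mathcal B}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}
\newcommand\cF{\mathcal F}
\newcommand\Tor{\mathcal T\!or}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\sat{sat}
\DeclareMathOperator\Sym{Sym}
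\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\rk{rk}

\begin{document}

\title{Symbolic powers of smooth varieties and the saturation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ein, H\`a and Lazarsfeld proved that for the ideal $I$ of a smooth $m$-regular projective curve, the powers $I^{(a)}$ and $I^a$ agree in all degrees $t\geq am$. They left open whether this holds for smooth varieties of higher dimension. We show that it does not, and that no constant depending only on $a$ can replace the factor $a$. For each $a\geq 2$ the optimal factor grows linearly with the dimension of the variety. For surfaces and $a=2$ we find the exact bound, which is $3m-2$.

\medskip\noindent
\textbf{Keywords} symbolic powers, saturation degree, Castelnuovo--Mumford regularity, conormal bundle

\medskip\noindent
\textbf{Mathematics Subject Classification} 13D02 $\cdot$ 13A30 $\cdot$ 14F17 $\cdot$ 14N05
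\end{abstract}

\section{Introduction}

This note compares ordinary and symbolic powers degree by degree. Varieties are irreducible and defined over $\C$.

\begin{definition}[Symbolic power]
Let $X\subset\P^N$ be a smooth variety with homogeneous ideal $I$ and ideal sheaf $\cI$. The $a$-th symbolic power $I^{(a)}$ consists of the polynomials vanishing to order at least $a$ along $X$. Equivalently,
$$I^{(a)}=\bigoplus_{t}H^0(\P^N,\cI^a(t)).$$
The \emph{saturation degree} $\sat(I^a)$ is the least $s\geq0$ such that $(I^{(a)})_t=(I^a)_t$ for all $t\geq s$.
\end{definition}

A coherent sheaf $\cF$ is \emph{$m$-regular} if $H^q(\cF(m-q))=0$ for all $q\geq1$. We call $X$ $m$-regular if $\cI$ is, and write $\reg(X)$ for the least such $m$.

\begin{problem}[The saturation problem]\label{problem}
Fix $a\geq 2$.
\begin{itemize}
\item[a)] Does $\sat(I^a)\leq a\cdot\reg(X)$ hold for all smooth varieties $X$?
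\item[b)] Does it hold, at least, with $a$ replaced by some constant depending only on $a$?
\end{itemize}
\end{problem}

For finite sets the inequality in a) is due to Geramita, Gimigliano and Pitteloud \cite{GGP}, Chandler \cite{Cha} and Sidman \cite{Sid}. The next dimension was settled in \cite[Theorem C]{EHL}.

\begin{theorem}[Ein, H\`a, Lazarsfeld]
If $X$ is a smooth $m$-regular curve, then $\sat(I^a)\leq am$ for all $a$.
\end{theorem}

Part a) of Problem \ref{problem} is raised in the introduction of \cite{EHL}, where the authors note that they know of no smooth counterexample in higher dimension. Their general estimate \cite[Theorem A]{EHL} gives $\sat(I^a)\leq (a+N)m-N$, which involves the ambient space. So does the bound of Bertram, Ein and Lazarsfeld \cite{BEL} for the regularity of $\cI^a$, through the codimension. For arbitrary ideals, examples of Terai, Sturmfels \cite{Stu} and Conca show that squaring can more than double the regularity; see \cite{Con}.

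We answer both parts of the problem negatively and determine the order of growth of the correct constant. Let $c(n,a)$ be the supremum of $\sat(I^a)/\reg(X)$ over all smooth projective varieties $X$ of dimension at most $n$, in projective spaces of any dimension.

\begin{mainthm}
For all $a\geq 2$ and $n\geq 12$ one has
$$\lfloor n/4\rfloor\leq c(n,a)\leq n+a.$$
In particular, no inequality $\sat(I^a)\leq C\cdot\reg(X)$ with $C$ depending only on $a$ holds for all smooth varieties.
\end{mainthm}

Part a) fails already for surfaces, where we show that $c(2,2)=3$. The upper bounds are obtained by chasing through non-exact complexes, as in \cite[Section 1]{EHL}. The main work is the lower bound. For it we construct a tower of affine bundles over a projective space, in which each step removes cohomology from the structure sheaf at the cost of creating cohomology of the cotangent bundle in a high twist. The construction adapts Tate's process of adjoining variables \cite{Tat} to sheaves. The count in Lemma \ref{lem:count} is the familiar one for the deviations of a Golod ring, see \cite{Avr}.

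\section{Regularity of conormal bundles}

In this section $X\subset\P^N$ is smooth, $m$-regular and of dimension $n$, and $\cC=\cI/\cI^2$ is its conormal bundle. The sheaf $\cO_X$ is then $(m-1)$-regular. For basic facts on regularity we refer to \cite[Section 1.8]{Laz}. Let $U_\bullet\to\cI$ be the sheafified minimal free resolution of $I$. Each $U_i$ is a sum of line bundles $\cO(-e)$ with $e\leq m+i$.

Cutting a complex into short exact sequences gives the following standard statement.

\begin{lemma}\label{lem:chase}
Let $\cdots\to L_1\to L_0\to\cF\to0$ be a bounded complex of coherent sheaves which is exact at $\cF$ and has homology $\cH_i$ at $L_i$. Let $q\geq0$. If $H^{q+i}(L_i)=0$ for $i\geq1$ and $H^{q+i+1}(\cH_i)=0$ for $i\geq0$, then $H^q(L_0)\to H^q(\cF)$ is surjective.
\end{lemma}

Locally $\cI$ is generated by a regular sequence. The Koszul complex and the resolution of powers in \cite{BE} give
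\begin{align}
\Tor_i(\cI,\cO_X)&=\Lambda^{i+1}\cC &&(i\geq0),\label{tor1}\\
\Tor_i(\cI,\cI)&=\Lambda^{i+2}\cC &&(i\geq1),\label{tor2}\\
\Tor_i(\cO_X,\cI^b)&=\ker\bigl(\Lambda^i\cC\otimes S^b\cC\to\Lambda^{i-1}\cC\otimes S^{b+1}\cC\bigr)&&(i,b\geq1).\label{tor3}
\end{align}
In characteristic zero, the bundle in \eqref{tor3} is a direct summand of $\cC^{\otimes(i+b)}$.

\begin{lemma}\label{lem:conormal}
For $j,q\geq1$ and $t\geq(j+n+1-q)m$ we have $H^q(\cC^{\otimes j}(t))=0$.
\end{lemma}
\begin{proof}
We use descending induction on $q$, the case $q>n$ being trivial. Apply Lemma \ref{lem:chase} to the $t$-th twist of $L_\bullet=(U_\bullet\otimes\cO_X)^{\otimes j}\to\cC^{\otimes j}$. The term $L_i$ is a sum of sheaves $\cO_X(-e)$ with $e\leq jm+i$. Since $t\geq(j+1)m$, we get $H^{q+i}(L_i(t))=0$ for all $i\geq0$. We have $\cH_0=0$. By \eqref{tor1} and the K\"unneth formula, $\cH_i$ is a sum of direct summands of $\cC^{\otimes(j+i)}$. Hence $H^{q+i+1}(\cH_i(t))=0$ by induction.
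\end{proof}

\begin{theorem}\label{thm:upper}
For every $a\geq1$ the sheaf $\cI^a$ is $(a+n)m$-regular and $\sat(I^a)\leq(a+n)m$.
\end{theorem}
\begin{proof}
The case $a=1$ is clear, and we proceed by induction. Consider the complex $L_\bullet=U_\bullet\otimes\cI^{a-1}\to\cI^a$. Its homology sheaf $\cH_i=\Tor_{i+1}(\cO_X,\cI^{a-1})$ is a direct summand of $\cC^{\otimes(a+i)}$.

Let $q\geq0$ and $t\geq(a+n)m-q$. Lemma \ref{lem:conormal} gives $H^{q+i+1}(\cH_i(t))=0$ for $i\geq0$. The regularity of $\cI^{a-1}$ gives $H^{q+i}(L_i(t))=0$ whenever $q+i\geq1$. For $q\geq1$, Lemma \ref{lem:chase} now yields the asserted regularity. For $q=0$ it yields
$$(I^{(a)})_t=\sum_{e\leq m}I_e\cdot(I^{(a-1)})_{t-e}.$$
Here $t-e\geq(a-1+n)m$, so the right hand side lies in $I^a$.
\end{proof}

\section{Saturation degrees of surfaces}

For the square of the ideal of a surface the bound can be made exact. The examples are classical. Conca observed, for matrices of size $4$, that the square of the ideal of submaximal minors of a symmetric matrix need not have a linear resolution, see \cite{Con}.

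\begin{theorem}\label{thm:surfaces}
Let $m\geq3$. Every smooth $m$-regular surface satisfies $\sat(I^2)\leq3m-2$. Equality holds for the surface in $\P^5$ defined by the $m\times m$ minors of a general symmetric $(m+1)\times(m+1)$ matrix of linear forms, which has regularity $m$.
\end{theorem}
\begin{proof}
We use the complex $U_\bullet\otimes U_\bullet\to\cI\otimes\cI$. Its $i$-th term is $(2m+i)$-regular, $\cH_0=0$, and $\cH_i=\Lambda^{i+2}\cC$ for $i\geq1$ by \eqref{tor2}. Moreover
$$\cI\otimes\cI=S^2\cI\oplus\Lambda^2\cI=\cI^2\oplus\Lambda^2\cC.$$
Since $\dim X=2$, Lemma \ref{lem:chase} gives $H^2(\Lambda^2\cC(t))=0$ for $t\geq2m-2$. The bundle $\Lambda^3\cC$ is a quotient of a sum of copies of $\Lambda^2\cC(-m)$, so $H^2(\Lambda^3\cC(t))=0$ for $t\geq3m-2$. Lemma \ref{lem:chase} with $q=0$ then proves the upper bound.

Now let $X\subset\P^5$ be the determinantal surface. It is smooth by Bertini's theorem, because the locus of symmetric matrices of corank at least $2$ has codimension $3$ and its singular locus has codimension $6$. By \cite{Joz} the minors generate a perfect ideal with a linear resolution. Thus $X$ is connected, the minors generate $I$, and $\reg(X)=m$.

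Let $\Sigma_\bullet$ be the part of $U_\bullet\otimes U_\bullet$ invariant under exchanging the factors. The only higher homology of $U_\bullet\otimes U_\bullet$ is the line bundle $\Lambda^3\cC$ in degree $1$. In terms of a local Koszul resolution of $\cI$ it is generated by the invariant cycle
$$\sum_{\rm cyclic}\bigl(e_1\otimes(e_2\wedge e_3)+(e_2\wedge e_3)\otimes e_1\bigr).$$
So $\Sigma_\bullet$ has homology $\cI^2$ in degree $0$ and $\Lambda^3\cC$ in degree $1$. For $t\geq2m$ we obtain an exact sequence
$$\mathbb H^0(\Sigma_\bullet(t))\to(I^{(2)})_t\to H^2(\Lambda^3\cC(t))\to\mathbb H^1(\Sigma_\bullet(t))=0,$$
in which the image of the first map contains $(I^2)_t$.

Let $E$ be the rank $2$ kernel bundle of the matrix on $X$. The normal bundle is $\cC^\vee=S^2E^\vee(1)$, see \cite{HT}. The matrix induces a nondegenerate $\cO_X(1)$-valued form on $\cO_X^{m+1}/E$, so $(\det E^\vee)^2=\cO_X(m-1)$. Hence $(\det\cC^\vee)^2=\cO_X(3m+3)$. As $\omega_X=(\det\cC^\vee)(-6)$, Serre duality gives
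$$H^2(\Lambda^3\cC(t))^\vee=H^0(\cO_X(3m-3-t)).$$
Therefore $I^{(2)}$ and $I^2$ differ in degree $3m-3\geq2m$.
\end{proof}

\section{Towers of affine bundles}\label{sec:towers}

From now on we fix integers $w\geq3$ and $d\geq10w+3$, and put
$$r=2w,\qquad P=\P^r,\qquad t_0=wd-r-1.$$
The condition on $d$ ensures that $t_0\geq2(d+2r+1)$.

We construct sheaves of differential graded algebras $\cK^1\subset\dots\subset\cK^r$ on $P$. Each is the free graded-commutative $\cO_P$-algebra on finitely many line bundles, called \emph{generators}. Thus it is a direct sum of line bundles, the \emph{monomials} in the generators. Every generator has a homological \emph{degree} $i\geq0$ and a \emph{weight} $j\geq1$. The differential $\partial$ is an $\cO_P$-linear derivation which lowers the degree by one and preserves the weight. Subscripts on algebras and modules will denote weights. We put $\cB^j=H_0(\cK^j)$ and $\cB^0=\cK^0=\cO_P$.

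If $E$ is a vector bundle and $E^\vee(e)$ is globally generated, then $\rk E+r$ general sections generate $E^\vee(e)$. So $E$ embeds as a subbundle of $\cO(e)^{\rk E+r}$.

\medskip\noindent\emph{Step $1$.} Choose a subbundle $\cO(-d)^3\subset F_1=\cO((r+1)d)^{r+3}$, with quotient $Q_1$. The generators of $\cK^1$ are the summands of $F_1$ in degree $0$ and those of $\cO(-d)^3$ in degree $1$, all of weight $1$. On generators $\partial$ is the inclusion.

\medskip\noindent\emph{Step $j$, for $2\leq j\leq r$.} The sheaf $\cB^{j-1}_j$ is a vector bundle, by Lemma \ref{lem:tower} for the earlier steps. Choose an embedding of it as a subbundle
$$\iota:\cB^{j-1}_j\longrightarrow F_j=\cO(e_j)^{\rk\cB^{j-1}_j+r},\qquad e_j\geq(r+1)d,$$
with quotient $Q_j$. Regard $\iota$ as a chain map $\cK^{j-1}_j\to F_j$, vanishing in positive degrees. We adjoin to $\cK^{j-1}$ the following generators of weight $j$:
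\begin{itemize}
\item the summands of $F_j$, in degree $0$;
\item a copy $\sigma M$ of each monomial $M$ of $\cK^{j-1}_j$, in degree one higher than $M$.
\end{itemize}
For a local section $b$ of $\cK^{j-1}_j$ set
$$\partial(\sigma b)=b-\iota(b)-\sigma(\partial b).$$
Then $\partial^2=0$, because $\iota\partial=0$. This defines $\cK^j$.

\medskip
Each $Q_j$ has rank $r$. Let $D_j$ be the sum of the generators of weight $j$, with the differential induced by $\partial$ modulo products of generators. For $j\geq2$ it is, up to sign, the mapping cone of $\iota$.

\begin{lemma}\label{lem:tower}
The complex $D_j$ is a resolution of $Q_j$, and $\cK^j$ is a resolution of $\cB^j$. Locally on $P$ there is an isomorphism of graded algebras $\cB^j\cong\cB^{j-1}\otimes\Sym Q_j$, with $Q_j$ in weight $j$. Moreover $\cB^j_j\cong F_j$ for $j\geq2$.
\end{lemma}
\begin{proof}
For $j=1$ this is the exactness of the Koszul complex. Let $j\geq2$. By induction $\cK_j^{j-1}$ resolves $\cB^{j-1}_j$, so $D_j$ resolves $Q_j$. Filter $\cK^j$ by the number of new generators in a monomial. The graded pieces are $\cK^{j-1}\otimes\Sym^kD_j$. Locally $D_j$ is homotopy equivalent to $Q_j$, so in characteristic zero these pieces have homology only in degree $0$. The same then holds for $\cK^j$. Finally,
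$$\cB^j=(\cB^{j-1}\otimes\Sym F_j)\big/\bigl(b-\iota(b):b\in\cB^{j-1}_j\bigr).$$
The weight $j$ part of this algebra is $F_j$, and a local splitting of $\iota$ gives the stated isomorphism.
\end{proof}

Write $\cK=\cK^r$ and $\cB=\cB^r$. Step $j$ changes nothing in weights below $j$. Hence $\cB_1=Q_1$ and $\cB_j\cong F_j$ for $2\leq j\leq r$.

\begin{definition}[Special monomials]
The three generators $\cO(-d)$ of Step $1$ are \emph{special}. A monomial is special if all its factors are special, and a generator $\sigma M$ is special if $M$ is. No other generators are special.
\end{definition}

\begin{lemma}\label{lem:monomials}
Let $\cO(k)$ be a monomial of degree $i$ and weight $j\geq1$. Then $i\leq2j-1$. If it is special, then $k=-jd$ and $i\geq j$. Otherwise $k\geq(r+1-i)d$.
\end{lemma}
\begin{proof}
The assertions hold for the generators of Step $1$ and for the summands of all $F_j$. They are inherited by tensor products. Here one uses that a special factor of degree $i$ has $k\geq-id$. A product of at least two factors even satisfies $i\leq2j-2$. Every monomial $M$ of $\cK^{j-1}_j$ is such a product, so the assertions pass from $M$ to $\sigma M$.
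\end{proof}

The next two lemmas show that $\cB$ is $d$-regular in every weight, whereas its module of differentials has cohomology in a twist of size about $wd$.

\begin{lemma}\label{lem:regular}
Every $\cB_j$ is $d$-regular, and the maps
$$H^0(\cB_j)\otimes H^0(\cO_P(t))\to H^0(\cB_j(t))$$
are surjective for $t\geq0$. For $j\geq1$ the bundle $\cB_j(-1)$ is globally generated.
\end{lemma}
\begin{proof}
The last claim holds because $\cB_j$ is a quotient of a sum of monomials of degree $0$, and these are ample. For $j=1$ the other claims follow from the sequence
$$0\to\cO(-d)^3\to F_1\to\cB_1\to0.$$
For $j\neq1$ it suffices to show that $\cB_j$ is $0$-regular. This is clear for $j=0$ and for $2\leq j\leq r$. Let $j>r$ and $1\leq q\leq r$. By Lemma \ref{lem:chase} we need only check that $H^r(M(-q))=0$ for the monomials $M$ of weight $j$ and degree $r-q$. By Lemma \ref{lem:monomials} these are not special, hence ample, and the vanishing holds.
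\end{proof}

\begin{lemma}\label{lem:count}
Let $\Omega_\cB$ be the module of differentials of $\cB$ over $\cO_P$. Then $H^q((\Omega_\cB)_w(t_0))\neq0$ for some $q\geq1$.
\end{lemma}
\begin{proof}
Let $\cL$ be the differential graded module of K\"ahler differentials of $\cK$ over $\cO_P$. It is free over $\cK$ on the generators, and $H_0(\cL)=\Omega_\cB$. The weights of the generators filter $\cL$ by subcomplexes with quotients $\cK\otimes D_j$. By Lemma \ref{lem:tower}, $\cL$ is therefore a resolution of $\Omega_\cB$.

The complex $\cL_w$ is a sum of line bundles of the form (monomial)\,$\otimes$\,(generator). We call such a summand special if both factors are special. The estimates of Lemma \ref{lem:monomials} apply to these summands. So $\cL_w$ lives in degrees $0\leq i\leq2w-1=r-1$. After twisting by $t_0$, each special summand becomes $\cO(-r-1)$ and each other summand is ample. The hypercohomology spectral sequence gives
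$$H^q((\Omega_\cB)_w(t_0))\cong H_{r-q}\bigl(H^r(\cL_w(t_0))\bigr)\qquad(1\leq q\leq r).$$
It thus suffices to show that the complex of vector spaces $H^r(\cL_w(t_0))$ has nonzero Euler characteristic $\chi$. This number counts the special summands of $\cL_w$ with signs $(-1)^i$.

Let $\nu_j$ be the number of special generators of weight $j$ and odd degree, minus the number of those of even degree. The signed count of special monomials has generating function $\prod_j(1-z^j)^{\nu_j}$. In weight $1$ this count is $-3$. In each weight $2\leq j\leq r$ it is zero, since the special monomials come in pairs $M$, $\sigma M$. Hence
$$\prod_j(1-z^j)^{\nu_j}\equiv1-3z\pmod{z^{r+1}}.$$
It follows that $\chi$ is the coefficient of $z^w$ in $-(1-3z)\sum_j\nu_jz^j$, that is,
$$\chi=3\nu_{w-1}-\nu_w.$$

The congruence determines $\nu_1,\dots,\nu_r$. By the Euler product for the zeta function of the affine line over $\mathbb F_3$, $\nu_j$ is the number of monic irreducible polynomials of degree $j$ over $\mathbb F_3$. The first values are $3,3,8,18$, so $\chi=1$ for $w=3$ and $\chi=6$ for $w=4$. In general $\sum_{k\mid j}k\nu_k=3^j$, which gives
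$$3^j-\tfrac32\,3^{j/2}\leq j\nu_j\leq3^j.$$
These bounds imply $\chi>0$ as soon as $3^{(w+1)/2}>\frac92w$, which holds for all $w\geq5$.
\end{proof}

\subsection{A local model of dimension $2r$}

On a subvariety of $\A^s\times P$, twists are pulled back from $P$.

\begin{proposition}\label{prop:local}
For some $s$ there is a smooth closed subvariety $Y\subset\A^s\times P$ of dimension $2r$, containing $\Lambda=\{0\}\times P$, with the following properties.
\begin{itemize}
\item[(i)] The projection $\pi:Y\to\A^s$ is a closed embedding over $\A^s\setminus\{0\}$.
\item[(ii)] For $t\geq d$ we have $H^q(\cO_Y(t))=0$ for all $q\geq1$, and the map
$$\C[\A^s]\otimes H^0(\cO_P(t))\to H^0(\cO_Y(t))$$
is surjective.
\item[(iii)] $H^q(\Omega_Y(t_0))\neq0$ for some $1\leq q\leq r$.
\end{itemize}
\end{proposition}
\begin{proof}
We first verify (i)--(iii) for $Y_0=\Spec_P\cB$. By Lemma \ref{lem:tower} this is a locally trivial fibration over $P$ with fibre $\A^{r^2}$. The algebra $\cB$ is generated by the globally generated bundles $\cB_1,\dots,\cB_r$. So $Y_0$ is proper over an affine space, and $A=H^0(\cB)$ is a finitely generated algebra. Homogeneous generators of $A$ of positive weight embed $Y_0$ in $\A^s\times P$. They generate the ideal $\cB_+=\bigoplus_{j\geq1}\cB_j$, so the scheme-theoretic fibre over $0$ is $\Lambda$.

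Let $y\in Y_0\setminus\Lambda$. By Lemma \ref{lem:regular}, for some $j\geq1$ there is a section $b\in H^0(\cB_j(-1))$ not vanishing at $y$. Let $x_0,\dots,x_r$ be coordinates on $P$. The functions $bx_0,\dots,bx_r\in A$ lift to polynomials on $\A^s$. These define a morphism to $P$ near $\pi(y)$, and there $Y_0$ is contained in its graph. This proves (i).

Property (ii) is Lemma \ref{lem:regular}, summed over all weights. For (iii), let $p:Y_0\to P$ be the projection and consider
$$0\to\Omega_P\otimes\cB\to p_*\Omega_{Y_0}\to\Omega_\cB\to0.$$
Each $\Omega_P\otimes\cB_j$ is $(d+2)$-regular, so it has no higher cohomology after twisting by $t_0$. Now Lemma \ref{lem:count} gives (iii).

To reduce the dimension, cut $Y_0$ by $k=r^2-r$ general linear forms $\ell_1,\dots,\ell_k$ on $\A^s$ vanishing at $0$. Call the result $Y$. Away from $\Lambda$ it is smooth of dimension $2r$ by Bertini's theorem. The conormal bundle of $\Lambda$ in $Y_0$ has rank $r^2$ and is generated by the linear forms. So $k$ general ones are dependent only in codimension $r^2-k+1=r+1$, that is, nowhere on $\Lambda$. Hence $Y$ is smooth along $\Lambda$ too.

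Property (i) is inherited by $Y$, and so is (ii), by the Koszul complex of $\ell_1,\dots,\ell_k$. Let $q$ be maximal with $G=H^q(\Omega_{Y_0}(t_0))\neq0$, so that $1\leq q\leq r$. By (i), $G$ is a finite $\C[\A^s]$-module supported at $0$. The maximality of $q$ and Nakayama's lemma give
$$H^q(\Omega_{Y_0}|_Y(t_0))=G/(\ell_1,\dots,\ell_k)G\neq0.$$
Together with (ii) and the sequence $0\to\cO_Y^k\to\Omega_{Y_0}|_Y\to\Omega_Y\to0$, this proves (iii) for $Y$. Finally, we replace $Y$ by its connected component containing $\Lambda$. The other components are affine, so (i)--(iii) are preserved.
\end{proof}

\section{The non-saturation result}

We keep the notation of Section \ref{sec:towers} and put $m=d+2r+1$, so that $t_0\geq2m$. The first task is to make the local model projective.

\begin{proposition}\label{prop:global}
There is a smooth $m$-regular projective variety $X$ of dimension $2r$ such that $H^q(\cI^2(t_0))\neq0$ for some $3\leq q\leq r+2$.
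\end{proposition}
\begin{proof}
Let $Y$ be as in Proposition \ref{prop:local} and put $Z=\pi(Y)$. Then $Z\setminus\{0\}\cong Y\setminus\Lambda$ is smooth and maps to $P$. Take a projective closure $\bar Z$ of $Z$. By Hironaka's theorem, after blowing up centres in $\bar Z\setminus Z$ we may assume that $\bar Z\setminus\{0\}$ is smooth and that the map to $P$ extends to it. Let $X\subset\bar Z\times P$ be the union of $Y$ and the graph of this map. It is a smooth projective variety of dimension $2r$. The projection $\pi:X\to\bar Z$ is an isomorphism over $\bar Z\setminus\{0\}$.

Let $H$ be the hyperplane class of $P$. For $t\geq d$, property (ii) shows that $R^q\pi_*\cO_X(tH)=0$ for $q\geq1$, and that there is an exact sequence
$$0\to\mathcal G_t\to\cO_{\bar Z}\otimes H^0(\cO_P(t))\to\pi_*\cO_X(tH)\to0.$$
Consider the finitely many coherent sheaves
$$\mathcal G_t,\quad\pi_*\cO_X(tH)\quad(d\leq t\leq d+2r),\qquad R^i\pi_*\Omega_X(t_0H)\quad(i\geq0).$$
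Let $L$ be a high power of an ample line bundle on $\bar Z$. We may assume that $L$ is very ample, that $\Sym^uH^0(L)\to H^0(L^u)$ is onto for all $u\geq1$, and that the listed sheaves have no higher cohomology after tensoring with any $L^u$, $u\geq1$.

Embed $\bar Z$ by $L$, and then embed $\bar Z\times P$ in a projective space $\P^N$ by the Segre map. Thus $\cO_X(1)=\pi^*L\otimes\cO_X(H)$. For $d\leq t\leq d+2r$ the sheaf $\cO_X(t)$ has no higher cohomology, and both maps
$$H^0(\cO_{\P^N}(t))\to H^0(L^t)\otimes H^0(\cO_P(t))\to H^0(\cO_X(t))$$
are surjective. Hence $H^q(\cI(m-q))=0$ for $1\leq q\leq2r+1$. For larger $q$ this vanishing is automatic. So $X$ is $m$-regular.

By the Leray spectral sequence and property (iii), for some $1\leq q\leq r$ we have
$$H^q(\Omega_X(t_0))=H^0\bigl(R^q\pi_*\Omega_X(t_0H)\otimes L^{t_0}\bigr)\neq0,$$
because the direct image is nonzero and supported at one point. The sheaf $\Omega_{\P^N}\otimes\cO_X$ is $(m+1)$-regular, and $\cI$ is $m$-regular. The sequences
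$$0\to\cC\to\Omega_{\P^N}\otimes\cO_X\to\Omega_X\to0,\qquad0\to\cI^2\to\cI\to\cC\to0$$
therefore give injections
$$H^q(\Omega_X(t_0))\hookrightarrow H^{q+1}(\cC(t_0))\hookrightarrow H^{q+2}(\cI^2(t_0)).\qedhere$$
\end{proof}

Linear sections turn this cohomology into a failure of saturation.

\begin{lemma}\label{lem:section}
Let $X$ be a smooth $m$-regular variety with $H^q(\cI^2(t))\neq0$ for some $t\geq2m$ and $1\leq q<\dim X$. Let $X'\subset\P^{N-q}$ be a general linear section of $X$ of codimension $q$. Then $X'$ is a smooth $m$-regular variety and $\sat(I_{X'}^2)>t$.
\end{lemma}
\begin{proof}
Increasing $t$, we may assume that $H^q(\cI^2(t+1))=0$. Let $X_1$ be a general hyperplane section of $X$, with ideal $J$ and ideal sheaf $\mathcal J$ in the hyperplane. It is smooth, irreducible and $m$-regular. The sequence
$$0\to\cI^2(-1)\to\cI^2\to\mathcal J^2\to0$$
shows that the map
$$H^{q-1}(\cI^2(t+1))\to H^{q-1}(\mathcal J^2(t+1))$$
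is not surjective. If $q\geq2$, its target is nonzero and we conclude by induction on $q$.

Let $q=1$. Since $J$ is generated in degrees at most $m$, we have $(J^2)_{t+1}=J_m\cdot J_{t+1-m}$. The restriction $I_e\to J_e$ is onto for $e\geq m$, as $H^1(\cI(e-1))=0$. So the image of the above map contains $(J^2)_{t+1}$. Hence $(J^2)_{t+1}\neq(J^{(2)})_{t+1}$.
\end{proof}

The following statement is the lower bound of the Main Theorem for $a=2$, in explicit form.

\begin{theorem}\label{thm:lower}
For all $w\geq3$ and $d\geq10w+3$ there is a smooth projective variety $X$ with $1\leq\dim X\leq4w$ such that
$$\reg(X)\leq d+4w+1\qquad\text{and}\qquad\sat(I^2)\geq wd-2w.$$
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:section} to the variety of Proposition \ref{prop:global}. This is possible because $t_0\geq2m$ and $r+2<2r$.
\end{proof}

\section{Higher powers}

A double cover carries the examples over from squares to all powers.

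\begin{lemma}\label{lem:cover}
Let $X\subset\P^N$ be a smooth $m$-regular variety of positive dimension with $I^{(2)}\neq I^2$. Then there is a smooth $(m+1)$-regular variety $X'\subset\P^{N+1}$ of the same dimension such that
$$\sat(I_{X'}^a)\geq\sat(I^2)+2(a-2)\qquad\text{for all }a\geq2.$$
\end{lemma}
\begin{proof}
Let $S$ be the coordinate ring of $\P^N$, let $h\in S$ be a general quadric, and put $g=y^2-h\in S[y]$. The ideal $I'=(I,g)$ defines a double cover $X'$ of $X$, branched along a smooth nonempty divisor. So $X'$ is smooth and irreducible. The ring $S[y]/I'$ is free over $S/I$, hence $I'$ is saturated and equals $I_{X'}$. Tensoring a resolution of $S/I$ with the Koszul complex of $g$ shows that $X'$ is $(m+1)$-regular.

Take a form $f\in I^{(2)}\setminus I^2$ of degree $\sat(I^2)-1$. Then $g^{a-2}f\in(I')^{(a)}$. The ring $S[y]$ is free over its polynomial subring $S[g]$, so
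$$(I')^a\cap S[g]=\bigoplus_{j\geq0}I^{a-j}g^j,$$
where $I^k=S$ for $k\leq0$. Thus $g^{a-2}f\notin(I')^a$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The upper bound is Theorem \ref{thm:upper}. For the lower bound take $w=\lfloor n/4\rfloor$. Theorem \ref{thm:lower} and Lemma \ref{lem:cover} give
$$c(n,a)\geq\frac{wd-2w}{d+4w+2}$$
for all large $d$. The right hand side tends to $w$ as $d\to\infty$.
\end{proof}

\begin{remark}
The same growth occurs for the regularity of the sheaf $\cI^2$. By Theorem \ref{thm:upper} and Proposition \ref{prop:global}, the supremum of $\reg(\cI^2)/\reg(X)$ over smooth varieties of dimension at most $n$ lies between $\lfloor n/4\rfloor$ and $n+2$, for $n\geq12$.
\end{remark}

\begin{remark}
Our results give the order of growth of $c(n,a)$ in $n$, but not its exact value, apart from $c(2,2)=3$. They also do not decide whether $\sat(I^a)\leq a\cdot\reg(X)$ holds for smooth surfaces when $a\geq3$. In our examples the regularity exceeds the dimension, so some nonlinear bound for $\sat(I^a)$ in terms of $a$ and $\reg(X)$ alone remains possible.
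\end{remark}

\end{document}
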